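\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\wto}{\stackrel{w}{\rightarrow}}
\newcommand{\pto}{\stackrel{p}{\rightarrow}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Uniformly Valid and Efficient Testing for Nonlinear Cointegration under Heteroskedasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article studies tests of the null of nonlinear cointegration when variances, serial correlation and endogeneity all change over time. We show that the leads-and-lags wild bootstrap test of Hanck and Massing (2021) has asymptotic size one under their assumptions. A quadratic regression with one variance break suffices. We then propose a block wild bootstrap test whose null rejection probability tends to the nominal level uniformly over nondegenerate mixing arrays with more than two moments. The time variation need not be smooth or converge. The test is consistent whenever the scale of the random walk innovations is of larger order than $1/T$, which is the best possible range. If the long-run covariance has a limiting profile, the test attains, at any chosen local alternative, the Gaussian power envelope of tests that know the error law. Without such a profile, this adaptation is impossible in general.
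\end{abstract}

\section{Introduction}

Many long-run relations in economics are nonlinear. The environmental Kuznets curve links emissions to a polynomial in income, and money demand has been modeled with a smooth transition in the interest rate. Such relations are estimated from long samples, over which the size of the shocks changes. There is little reason to expect the persistence of the equilibrium error, or its correlation with the regressors, to stay fixed meanwhile. A test of cointegration should allow for all of these changes.

This paper constructs such a test and shows that, to first order, its robustness costs no power in Gaussian models with a limiting covariance profile.

Shin (1994) turned the stationarity test of Kwiatkowski et al.\ (1992) into a test of the null of linear cointegration. Cavaliere and Taylor (2006) allowed for variance breaks through a fixed-regressor wild bootstrap, in a model without endogeneity. Choi and Saikkonen (2010) treated nonlinear relations with endogenous but stationary errors. The closest work is Hanck and Massing (2021), henceforth HM, who combine the last two approaches. Their Theorem 3 and Corollary 1 state that the wild bootstrap applied to leads-and-lags residuals is valid and consistent. Their errors are a stationary mixing process with more than four moments, multiplied by a c\`adl\`ag matrix function of time.

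Optimality has been studied in other settings. Jansson (2005) derived the Gaussian power envelope and point optimal tests for the null of linear cointegration with stationary errors; see also Kurozumi and Arai (2005). Boswijk and Zu (2018, 2022) showed that unit root and cointegration rank tests in autoregressions can adapt to unknown volatility. We know of no corresponding result for the problem of HM.

Our contribution has three parts. First, the validity statement of HM does not hold in the generality claimed: under their assumptions, the limiting null rejection probability of their test can be arbitrarily close to one. Second, we give a test that is valid and consistent under weaker assumptions, and uniformly so. Relative to HM, we drop the underlying stationary process, the limiting variance profile and the independence of the random walk component, and we need only $2+\delta$ moments. Third, we derive the Gaussian power envelope and show that the test attains it. Relative to Jansson (2005), we allow for nonlinearity and for time-varying variances, dynamics and endogeneity, and we impose no invariance on competing tests.

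The main difficulty is that no single correction for endogeneity is right for the whole sample. We therefore sum the data over windows and apply the correction of Phillips and Hansen (1990) within each window. Only the covariance matrix of a window sum enters, and it can be estimated however the errors vary inside the window. Summation also makes it unnecessary to estimate one-sided long-run covariances, as it does in Vogelsang and Wagner (2014). Critical values come from the blockwise wild bootstrap of Shao (2011). Rho and Shao (2019) used dependent multipliers for unit root tests, and HM conjectured that they could be used for cointegration tests too.

Section~\ref{sec:model} states the model and assumptions. Section~\ref{sec:tests} develops the test and its properties, and Section~\ref{sec:concl} concludes. Appendix~\ref{app} contains the proofs.

We write $|\cdot|$ for the Euclidean or spectral norm, $\|\cdot\|_p$ for the $L^p$ norm, $\wto$ for weak convergence and $\pto$ for convergence in probability. The constant $C$ may change from line to line but does not depend on $T$. Integrals without limits are over $[0,1]$, and $\iota=(1,0,\ldots,0)'$. The level $\alpha\in(0,1)$ is fixed.

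\section{The Model and Assumptions}\label{sec:model}

We use the triangular array asymptotics of Saikkonen and Choi (2004). For $t=1,\ldots,T$ we observe a scalar $y_t$ and a $d$-vector $x_t$ with
\begin{equation}\label{eq:model}
y_t=h\big(t/T,T^{-1/2}x_t,\vartheta_T\big)+u_t,\qquad u_t=\zeta_{u,t}+\mu_t,
\end{equation}
where
\[
x_t=x_{t-1}+\zeta_{x,t},\qquad \mu_t=\mu_{t-1}+\rho_T\zeta_{\mu,t},\qquad x_0=0,\quad\mu_0=0 .
\]
The function $h$ is known. The true parameter $\vartheta_T\in\Theta\subset\mathbb R^q$ converges to some $\vartheta_0$; we let it depend on $T$ to obtain uniform results. The model of HM has $h(s,x,\vartheta)=\sum_j\delta_j(T_0s)^j+g(T_0^{1/2}x,\theta)$ with $T_0$ fixed. We test $H_0:\rho_T=0$ against $H_1:\rho_T\ne0$. Put
\[
c_T=T\rho_T,\qquad \bar c_T=1+|c_T|,\qquad \xi_t=(\zeta_{u,t},\zeta_{x,t}')',\qquad \zeta_t=(\xi_t',\zeta_{\mu,t})'.
\]
The law of $(\zeta_1,\ldots,\zeta_T)$ may depend on $T$.

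\begin{assumption}\label{ass:err}
There are constants $2<p\le4$, $r>p$, $C<\infty$, $\epsilon>0$ and a nonincreasing summable sequence $(\psi_j)_{j\ge1}$ such that, for every $T$:
\begin{enumerate}[label=(\roman*)]
\item $E\zeta_t=0$ and $\|\zeta_t\|_r\le C$ for all $t$;
\item the strong mixing coefficient of $\{\zeta_t\}$ at lag $j$ is at most $\psi_j^{pr/(r-p)}$;
\item $\Var(\sum_ta_t'\zeta_t)\ge\epsilon\sum_t|a_t|^2$ for all nonrandom vectors $a_t$.
\end{enumerate}
\end{assumption}

Assumptions 1--3 of HM imply Assumption~\ref{ass:err} with $p=4$. They take $\zeta_t=\Sigma(t/T)^{1/2}\zeta_t^*$, with $\Sigma$ c\`adl\`ag and $\zeta_t^*$ stationary and mixing of size $-4r/(r-4)$, which gives (i) and (ii). Their spectral condition bounds both $\Sigma$ and the spectral density of $\zeta_t^*$ from below, which gives (iii). Assumption~\ref{ass:err} also lets variances, autocorrelations and cross-correlations change at every date.

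The processes $X_T(s)=T^{-1/2}x_{\lfloor Ts\rfloor}$ and $M_T(s)=T^{-1/2}\sum_{t\le Ts}\zeta_{\mu,t}$ then need not converge. The following substitute for an invariance principle is enough.

\begin{lemma}\label{lem:tight}
Under Assumption~\ref{ass:err}, $(X_T,M_T)$ is tight. Each weak limit point $(X,M)$ is a continuous centered Gaussian process with independent increments. The covariance matrix of its increment over $[s,s']$ lies between $\epsilon(s'-s)I$ and $C(s'-s)I$.
\end{lemma}

Let $K=\partial h/\partial\vartheta$. The next assumption corresponds to Assumptions 4--6 of HM, for whom the limit point is unique.

\begin{assumption}\label{ass:id}
The set $\Theta$ is compact and $\vartheta_0$ is an interior point. The function $h$ is twice continuously differentiable on $[0,1]\times\mathbb R^d\times\Theta^*$, with $\Theta^*\supset\Theta$ open. For each limit point $X$, almost surely:
\begin{enumerate}[label=(\roman*)]
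\item $h(\cdot,X(\cdot),\vartheta)\not\equiv h(\cdot,X(\cdot),\vartheta_0)$ for all $\vartheta\in\Theta\setminus\{\vartheta_0\}$;
\item the components of $K_X(s):=K(s,X(s),\vartheta_0)$ are linearly independent on $[0,1]$.
\end{enumerate}
\end{assumption}

For the usual regression functions, this can be checked without reference to the errors.

\begin{lemma}\label{lem:analytic}
Suppose that $K(\cdot,\cdot,\vartheta_0)$ and all $h(\cdot,\cdot,\vartheta)$ are real analytic. Suppose also that $h(\cdot,\cdot,\vartheta)\not\equiv h(\cdot,\cdot,\vartheta_0)$ for $\vartheta\ne\vartheta_0$, and that the components of $K(\cdot,\cdot,\vartheta_0)$ are linearly independent. Then (i) and (ii) of Assumption~\ref{ass:id} hold for every array satisfying Assumption~\ref{ass:err}.
\end{lemma}

The lemma covers polynomial regressions and identified logistic smooth transition regressions.

\section{Tests for Nonlinear Cointegration}\label{sec:tests}

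\subsection{Roadmap}

Section~\ref{sec:nls} gives the one property of nonlinear least squares (NLS) that we need. Section~\ref{sec:dnls} shows that adding leads and lags does not remove endogeneity under heteroskedasticity. Section~\ref{sec:stat} therefore introduces a local correction and the test statistic. Section~\ref{sec:boot} contains the main result on the bootstrap, and Section~\ref{sec:power} establishes efficiency.

\subsection{Nonlinear least squares}\label{sec:nls}

Write $h_t(\vartheta)=h(t/T,X_T(t/T),\vartheta)$ and $K_t=K(t/T,X_T(t/T),\vartheta_T)$. Let $\hat\vartheta$ minimize $\sum_t(y_t-h_t(\vartheta))^2$ over $\Theta$, and let $\hat u_t=y_t-h_t(\hat\vartheta)$.

\begin{proposition}\label{prop:nls}
Let Assumptions~\ref{ass:err} and \ref{ass:id} hold and $c_T=o(T^{1/2})$. Then $\hat b:=T^{1/2}(\hat\vartheta-\vartheta_T)=O_p(\bar c_T)$ and
\[
\max_t\big|T^{1/2}(\hat u_t-\zeta_{u,t})-c_TM_T(t/T)+K_t'\hat b\big|=o_p(\bar c_T).
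\]
\end{proposition}

\subsection{Dynamic nonlinear least squares}\label{sec:dnls}

Consider the quadratic regression $h=\vartheta_1+\vartheta_2x+\vartheta_3x^2$ with $d=1$. The dynamic NLS (DNLS) test of HM regresses $y_t$ on $1,x_t,x_t^2$ and $\Delta x_{t-J},\ldots,\Delta x_{t+J}$ over the $T_1=T-2J-1$ dates $J+2\le t\le T-J$. From the residuals $\tilde u_t$ it forms
\[
\hat\eta_{DNLS}=\frac{T_1^{-2}\sum_s(\sum_{t\le s}\tilde u_t)^2}{\hat\omega^2(\tilde u)},\qquad
\hat\omega^2(a)=T_1^{-1}\sum_{s,t}(1-|s-t|/\ell)^+a_sa_t ,
\]
where we use the Bartlett kernel, as they do. The bootstrap repeats the computation with $\tilde u_tz_t$ in place of $y_t$, where the $z_t$ are i.i.d.\ $N(0,1)$. Call the resulting $p$-value $p_T^{DNLS}$.

Let $v_t,\varepsilon_t,\zeta_{\mu,t}$ be independent i.i.d.\ $N(0,1)$ sequences. For $0<\gamma<1$ and $A>0$ set
\begin{equation}\label{eq:example}
\zeta_{x,t}=v_t,\qquad \zeta_{u,t}=\sigma_t\{\varepsilon_t+A(v_{t-1}-v_{t+1})\},\qquad
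\sigma_t=\begin{cases}1+\gamma,&t\le T/2,\\1-\gamma,&t>T/2.\end{cases}
\end{equation}
This is a stationary Gaussian moving average with nonsingular spectral density, subjected to one variance break. It satisfies the assumptions of HM with $\Sigma_t=\operatorname{diag}((1+2A^2)\sigma_t^2,1,1)$.

\begin{proposition}\label{prop:fail}
Let $J\ge1$, $J^3/T\to0$, $\ell\to\infty$ and $\ell J/T\to0$. Under \eqref{eq:example} and $H_0$, for every $\gamma\in(0,1)$,
\[
\lim_{A\to\infty}\liminf_{T\to\infty}P\big(p_T^{DNLS}<\alpha\big)=1 .
\]
\end{proposition}

Thus Corollary 1(i) of HM fails, however small the break. Their argument takes the coefficients in the projection of $u_t$ on the leads and lags of $\Delta x_t$ to be constant over time. In \eqref{eq:example} they are $\pm A\sigma_t$, and the regression removes only their average. The simulations of HM do not reveal the problem because all variances and covariances there break by a common factor.

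\subsection{Locally modified residuals}\label{sec:stat}

Divide the sample into $n$ windows, each made of $k$ consecutive blocks of length $\ell$. There are $m=nk$ blocks, and a window has length $N=k\ell$. We require
\begin{equation}\label{eq:tuning}
n\to\infty,\qquad \ell\to\infty,\qquad n=o(k^{p/2-1}).
\end{equation}
For $p=4$ the last condition reads $n^2\ell/T\to0$. The choice $n=\lceil\log T\rceil$, $\ell=\lceil T^{1/3}\rceil$ works for every $p$. We take $T=nk\ell$. In general one sets $k=\lfloor T/(n\ell)\rfloor$ and discards the last $o(T)$ observations. This multiplies the first two arguments of $h$ by factors tending to one and affects none of the proofs.

Let $\hat U_j=\ell^{-1/2}\sum_{t\in\text{block }j}(\hat u_t,\Delta x_t')'$, and let $I_i$ be the set of blocks in window $i$. Define
\[
\hat S_i=k^{-1/2}\sum_{j\in I_i}\hat U_j,\qquad
\hat\Omega_i=k^{-1}\sum_{j\in I_i}\hat U_j\hat U_j',\qquad
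\hat w_i=\iota'\hat\Omega_i^{-1}\iota,\qquad
\hat e_i=\hat w_i^{-1/2}\iota'\hat\Omega_i^{-1}\hat S_i .
\]
So $\hat e_i$ is the window sum of the residuals, purged of the window sum of $\Delta x_t$ and standardized. Let $\hat K_i=K(s_i,X_T(s_i),\hat\vartheta)$, where $s_i=(i-1)/n$. Evaluating the gradient at the \emph{start} of the window avoids the bias behind Proposition~\ref{prop:fail}. Let $Q$ be the $n\times n$ residual projection matrix for the regressors $\hat w_i^{1/2}\hat K_i$.

The user chooses where to direct power. A \emph{target} is a function $\nu(s)=\int_0^s\dot\nu$, with $\dot\nu$ positive, bounded and bounded away from zero. It describes the variance of the random walk component, and the leading case is $\nu(s)=\lambda^2s$. Let $\pi$ be a probability distribution on finitely many targets, with weights $\pi_\nu>0$; a single target is allowed. Put
\[
(V_\nu)_{ij}=\frac{(\hat w_i\hat w_j)^{1/2}\,\nu(s_i\wedge s_j)}{\hat w_1+\cdots+\hat w_n},\qquad R_\nu=QV_\nu Q .
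\]
The test statistic is
\begin{equation}\label{eq:L}
\hat L=\sum_\nu\pi_\nu\det(I+R_\nu)^{-1/2}\exp\Big\{\tfrac12\hat e'R_\nu(I+R_\nu)^{-1}\hat e\Big\}.
\end{equation}
Each term has the form of a point optimal invariant statistic, as in Jansson (2005).

Let $U_j$ and $S_i$ be defined like $\hat U_j$ and $\hat S_i$, but from $\xi_t$. Put $\bar\Omega_i=k^{-1}\sum_{j\in I_i}EU_jU_j'$, $w_i=\iota'\bar\Omega_i^{-1}\iota$ and $Y_T(s)=n^{-1/2}\sum_{i\le ns}\iota'\bar\Omega_i^{-1}S_i$.

\begin{lemma}\label{lem:fclt}
Under Assumption~\ref{ass:err} and \eqref{eq:tuning}, every subsequence has a further subsequence, called regular, along which the following hold.
\begin{enumerate}[label=(\roman*)]
\item $(X_T,M_T,Y_T)\wto(X,M,Y)$, a continuous centered Gaussian process with independent increments, and $Y$ is independent of $X$.
\item Uniformly in $s$,
\[
n^{-1}\sum_{i\le ns}\bar\Omega_{i,xx}\to\Var X(s),\qquad n^{-1}\sum_{i\le ns}w_i\to\Var Y(s)=\int_0^sw,
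\]
where the function $w$ is bounded and bounded away from zero.
\item Jointly with (i), for any continuous vector function $H$,
\[
n^{-1/2}\sum_iH(s_i,X_T(s_i),\vartheta_T)\,\iota'\bar\Omega_i^{-1}S_i\wto\int H(s,X(s),\vartheta_0)\,\dd Y(s).
\]
\end{enumerate}
\end{lemma}

Write $\ip fg=\int fgw$ and $\bar w=\int w$. Let $f^\perp$ be the residual from projecting $f$ on the components of $K_X$ in this inner product. Let $G=W(\nu(\cdot))$, where $\nu$ is drawn from $\pi$ and $W$ is a Brownian motion, independently of each other and of everything else. With $E_G$ denoting expectation over $G$ alone, define
\[
L_c=E_G\exp\Big\{\bar w^{-1/2}\Big(\int G^\perp\dd Y+c\ip{G^\perp}{M}\Big)-\frac{\ip{G^\perp}{G^\perp}}{2\bar w}\Big\}.
\]

\begin{theorem}\label{thm:limit}
Let Assumptions~\ref{ass:err} and \ref{ass:id} and \eqref{eq:tuning} hold, and let $c_T\to c\in\mathbb R$. Along a regular subsequence, $(X_T,\hat L)\wto(X,L_c)$. Given $X$, the variable $L_0$ has mean one and a continuous distribution.
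\end{theorem}

The null limit depends on $w$ and on the law of $X$, so critical values have to be simulated.

\subsection{Bootstrap procedure}\label{sec:boot}

The test proceeds as follows.
\begin{enumerate}
\item Run NLS and compute the block version of Shin's statistic,
\[
\hat\eta=\frac{m^{-2}\sum_{j=1}^m(\sum_{l\le j}\iota'\hat U_l)^2}{m^{-1}\sum_{j=1}^m(\iota'\hat U_j)^2}.
\]
If some $\hat\Omega_i$ is singular or $\hat\eta>\log m$, set $\hat p_T=0$ and stop. Otherwise compute $\hat L$.
\item Draw i.i.d.\ $N(0,1)$ variables $z_1,\ldots,z_m$ and set
\[
S_i^*=k^{-1/2}\sum_{j\in I_i}\hat U_jz_j,\qquad e_i^*=\hat w_i^{-1/2}\iota'\hat\Omega_i^{-1}S_i^*,\qquad X^*(s)=n^{-1/2}\sum_{i\le ns}S^*_{x,i},
\]
where $S^*_{x,i}$ holds the last $d$ entries of $S_i^*$.
\item Compute $L^*$ from \eqref{eq:L} with $(e^*,X^*)$ in place of $(\hat e,X_T)$, keeping $\hat\vartheta$ and the $\hat w_i$.
\item Set $\hat p_T=P^*(L^*\ge\hat L)$, where $P^*$ is probability given the data. In practice it is evaluated by repeating steps 2 and 3.
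\end{enumerate}
We reject if $\hat p_T\le\alpha$. No nonlinear estimation is needed inside the bootstrap. The \emph{fixed-regressor variant} keeps $X_T$ in step 3.

Step 1 is a screening device in the spirit of Fan et al.\ (2015). It is asymptotically inactive under the null and under local alternatives. It handles alternatives so distant that $\hat\Omega_i$ no longer estimates $\bar\Omega_i$.

\begin{theorem}\label{thm:boot}
Let Assumptions~\ref{ass:err} and \ref{ass:id} and \eqref{eq:tuning} hold. For the test and for its fixed-regressor variant:
\begin{enumerate}[label=(\roman*)]
\item under $H_0$, $\hat p_T\wto\mathcal U[0,1]$;
\item if $T|\rho_T|\to\infty$, then $\hat p_T\pto0$.
\end{enumerate}
\end{theorem}

The theorem holds along arbitrary sequences of laws, so it yields uniform statements.

\begin{corollary}\label{cor:unif}
Let $\mathcal P_T$ be the set of all laws satisfying Assumption~\ref{ass:err} with given $p,r,C,\epsilon,(\psi_j)$, and let \eqref{eq:tuning} hold. Let $\Theta_1$ be a compact set whose points satisfy Assumption~\ref{ass:id} for all such arrays, as in Lemma~\ref{lem:analytic}. Then
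\[
\lim_{T\to\infty}\ \sup_{\mathcal P_T,\,\Theta_1,\,\rho=0}\big|P(\hat p_T\le\alpha)-\alpha\big|=0,\qquad
\lim_{c\to\infty}\liminf_{T\to\infty}\ \inf_{\mathcal P_T,\,\Theta_1,\,|\rho|\ge c/T}P(\hat p_T\le\alpha)=1 .
\]
\end{corollary}

\begin{remark}
HM suggest exogenous stochastic volatility as an extension. Let $\zeta_t=\Sigma_t^{1/2}\zeta_t^*$, where $\{\zeta_t^*\}$ satisfies Assumption~\ref{ass:err} and $\{\Sigma_t\}$ is independent of it, with $\max_t(|\Sigma_t|+|\Sigma_t^{-1}|)=O_p(1)$. Conditioning on $\{\Sigma_t\}$ and applying Corollary~\ref{cor:unif} shows that the test is valid and consistent on $\Theta_1$. The volatility process need not have a limit.
\end{remark}

\subsection{Local power}\label{sec:power}

Let $\Omega_t=\sum_{s=1}^TE\xi_t\xi_s'$ be the local long-run covariance. For efficiency only, we ask that it have a limiting profile.

\begin{assumption}\label{ass:profile}
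There is a measurable matrix function $\Omega$ with $\int|\Omega_{\lceil Ts\rceil}-\Omega(s)|\,\dd s\to0$.
\end{assumption}

In the setting of HM, $\Omega_{\lceil Ts\rceil}$ converges boundedly at each interior continuity point of $\Sigma$, so Assumption~\ref{ass:profile} holds. Under this assumption, all regular subsequences have $w=\iota'\Omega^{-1}\iota$ and $\Var X(s)=\int_0^s\Omega_{xx}$, as we verify in the appendix.

Fix the array $\{\xi_t\}$, and let $P_{\vartheta,0}$ be the null law with $\vartheta_T=\vartheta$. For each target $\nu$, let $P_{\vartheta,\nu}$ be an alternative in which $\{\zeta_{\mu,t}\}$ is independent of $\{\xi_t\}$, $c_T$ has a finite limit, and
\[
T\Var(\mu_{\lfloor Ts\rfloor})\to\nu(s)/\bar w .
\]
For example, if $\rho_T=c/T$ and $\zeta_{\mu,t}$ has local long-run variance $\omega_\mu^2(s)$, then $\nu(s)=c^2\bar w\int_0^s\omega_\mu^2$. The law of $\{\mu_t\}$ does not depend on $\vartheta$. Put $P_{\vartheta,\pi}=\sum_\nu\pi_\nu P_{\vartheta,\nu}$. Let $\kappa(\vartheta)$ be the $(1-\alpha)$-quantile of $L_0$ when $\vartheta_0=\vartheta$, and define
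\[
\Pi(\vartheta)=E\big[L_0\,\mathbf 1(L_0>\kappa(\vartheta))\big].
\]

\begin{theorem}\label{thm:opt}
Let Assumptions~\ref{ass:err} and \ref{ass:profile} hold for these laws, and let \eqref{eq:tuning} hold. Let $\Theta_0$ be an open set of points satisfying Assumption~\ref{ass:id}.
\begin{enumerate}[label=(\roman*)]
\item For the test in steps 1--4, $P_{\vartheta,\pi}(\hat p_T\le\alpha)\to\Pi(\vartheta)$ for every $\vartheta\in\Theta_0$.
\item Suppose that the arrays $\{\zeta_t\}$ are Gaussian. Let $\phi_T$ be any tests, possibly depending on the laws of the arrays, with $\limsup_TE_{\vartheta,0}\phi_T\le\alpha$ for each $\vartheta\in\Theta_0$. Then for every compact $\Theta_1\subset\Theta_0$,
\[
\limsup_{T\to\infty}\int_{\Theta_1}E_{\vartheta,\pi}\phi_T\,\dd\vartheta\le\int_{\Theta_1}\Pi(\vartheta)\,\dd\vartheta .
\]
In particular, $\liminf_TE_{\vartheta,\pi}\phi_T\le\Pi(\vartheta)$ for almost every $\vartheta\in\Theta_0$.
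\end{enumerate}
\end{theorem}

With one target, the test attains the Gaussian power envelope at that alternative. With several, it maximizes weighted average power. Since $L_0>0$, we have $\Pi<1$. The condition $T|\rho_T|\to\infty$ in Theorem~\ref{thm:boot}(ii) therefore cannot be weakened for any test.

Validity does not need Assumption~\ref{ass:profile}, and one may ask whether adaptation to the unknown error law does. The next result shows that the assumption cannot simply be dropped.

\begin{proposition}\label{prop:imposs}
Let $h=\vartheta_1+\vartheta_2x$, and let the $\zeta_t$ be independent $N(0,\operatorname{diag}(\sigma_{t,T}^2,1,1))$. For every $\eta>0$ there are $c,\delta>0$ with the following property. For any tests $\phi_T$ and any $\vartheta$, one can choose $\sigma_{t,T}\in\{\delta,1\}$ such that
\[
\limsup_{T\to\infty}\big(E_{\rho=c/T}\,\phi_T-E_{\rho=0}\,\phi_T\big)\le\eta ,
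\]
while a level-$\alpha$ test that uses the $\sigma_{t,T}$, but not $\vartheta$, has limiting power at least $1-\eta$ at $\rho=c/T$.
\end{proposition}

\section{Concluding remarks}\label{sec:concl}

When variances change, the correction for endogeneity generally has to change with them. Leads and lags with constant coefficients can make a bootstrap test reject a true cointegrating relation almost always. A correction made window by window gives exact asymptotic size under arbitrary bounded and nondegenerate time variation. It also gives Gaussian efficiency whenever the long-run covariance has a limiting profile.

The results are asymptotic, and we have not studied finite-sample performance or the choice of $n$ and $\ell$. Like HM, we use triangular array asymptotics and assume that the regression parameter is identified. The upper bound in Theorem~\ref{thm:opt} concerns Gaussian errors, and the test that attains it depends on $\pi$.

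\begin{thebibliography}{99}\small
\bibitem{Bi} Billingsley, P. (1999). \emph{Convergence of Probability Measures}, 2nd ed. Wiley.
\bibitem{BZ1} Boswijk, H.\,P. and Zu, Y. (2018). Adaptive wild bootstrap tests for a unit root with non-stationary volatility. \emph{Econometrics Journal} 21.
\bibitem{BZ2} Boswijk, H.\,P. and Zu, Y. (2022). Adaptive testing for cointegration with nonstationary volatility. \emph{Journal of Business \& Economic Statistics} 40.
\bibitem{CG} Cavaliere, G. and Georgiev, I. (2020). Inference under random limit bootstrap measures. \emph{Econometrica} 88.
\bibitem{CT} Cavaliere, G. and Taylor, A.\,M.\,R. (2006). Testing the null of co-integration in the presence of variance breaks. \emph{Journal of Time Series Analysis} 27.
\bibitem{CS} Choi, I. and Saikkonen, P. (2010). Tests for nonlinear cointegration. \emph{Econometric Theory} 26.
\bibitem{Da} Davidson, J. (1994). \emph{Stochastic Limit Theory}. Oxford University Press.
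\bibitem{EK} Ethier, S.\,N. and Kurtz, T.\,G. (1986). \emph{Markov Processes}. Wiley.
\bibitem{FLY} Fan, J., Liao, Y. and Yao, J. (2015). Power enhancement in high-dimensional cross-sectional tests. \emph{Econometrica} 83.
\bibitem{HM} Hanck, C. and Massing, T. (2021). Testing for nonlinear cointegration under heteroskedasticity. arXiv:2102.08809. Numbering refers to the revised version.
\bibitem{Ja} Jansson, M. (2005). Point optimal tests of the null hypothesis of cointegration. \emph{Journal of Econometrics} 124.
\bibitem{KA} Kurozumi, E. and Arai, Y. (2005). Point optimal test for cointegration with unknown variance-covariance matrix. Discussion paper, Hitotsubashi University.
\bibitem{KP} Kurtz, T.\,G. and Protter, P. (1991). Weak limit theorems for stochastic integrals and stochastic differential equations. \emph{Annals of Probability} 19.
\bibitem{KPSS} Kwiatkowski, D., Phillips, P.\,C.\,B., Schmidt, P. and Shin, Y. (1992). Testing the null hypothesis of stationarity against the alternative of a unit root. \emph{Journal of Econometrics} 54.
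\bibitem{PH} Phillips, P.\,C.\,B. and Hansen, B.\,E. (1990). Statistical inference in instrumental variables regression with I(1) processes. \emph{Review of Economic Studies} 57.
\bibitem{RS} Rho, Y. and Shao, X. (2019). Bootstrap-assisted unit root testing with piecewise locally stationary errors. \emph{Econometric Theory} 35.
\bibitem{SC} Saikkonen, P. and Choi, I. (2004). Cointegrating smooth transition regressions. \emph{Econometric Theory} 20.
\bibitem{Sha} Shao, X. (2011). A bootstrap-assisted spectral test of white noise under unknown dependence. \emph{Journal of Econometrics} 162.
\bibitem{Shi} Shin, Y. (1994). A residual-based test of the null of cointegration against the alternative of no cointegration. \emph{Econometric Theory} 10.
\bibitem{VW} Vogelsang, T.\,J. and Wagner, M. (2014). Integrated modified OLS estimation and fixed-$b$ inference for cointegrating regressions. \emph{Journal of Econometrics} 178.
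\end{thebibliography}

\appendix
\section{Proofs}\label{app}

We use the following standard results.
\begin{enumerate}[label=(R\arabic*)]
\item If $a$ is the strong mixing coefficient between $\sigma(Z)$ and $\mathcal F$, and $1\le p\le r$, then $\|E(Z|\mathcal F)-EZ\|_p\le6a^{1/p-1/r}\|Z\|_r$ (McLeish's inequality; Davidson, 1994, Theorem 14.2).
\item For martingale differences $d_j$ and $p>1$, $\|\sum_{j\le n}d_j\|_p\le C_pn^{\max(1/p,1/2)}\max_j\|d_j\|_p$ (a consequence of Burkholder's inequality).
\item Let $Z_n$ be vector martingales starting at zero, with $E\sup_s|\Delta Z_n(s)|\to0$. If their quadratic variations converge pointwise in probability to a continuous nonrandom function, then $Z_n\wto Z$, the centered Gaussian process with independent increments and that variance function (Ethier and Kurtz, 1986, Theorem 7.1.4). If also $\sup_nE|Z_n(1)|^2<\infty$ and $(H_n,Z_n)\wto(H,Z)$ with $H_n$ adapted and c\`adl\`ag, then jointly $\int H_n(s-)\dd Z_n\wto\int H(s-)\dd Z$ (Kurtz and Protter, 1991, Theorem 2.2).
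\item If $Z_n\wto Z$, and $g_n(z_n)\to g(z)$ whenever $z_n\to z$ with $z$ in a set of probability one, then $g_n(Z_n)\wto g(Z)$ (the extended continuous mapping theorem).
\end{enumerate}
Let $\mathcal F_t=\sigma(\zeta_1,\ldots,\zeta_t)$, which is trivial for $t\le0$.

\begin{lemma}\label{lem:mom}
Let Assumption~\ref{ass:err} hold. For an integer $b\ge1$ put $\Xi_j=b^{-1/2}\sum_{(j-1)b<t\le jb}\zeta_t$. The following hold with constants free of $b$.
\begin{enumerate}[label=(\alph*)]
\item $\zeta_t=D_t+Z_{t-1}-Z_t$, where $D_t$ is a martingale difference, $Z_t$ is adapted, $Z_0=Z_T=0$, and $\|D_t\|_p+\|Z_t\|_p\le C$.
\item $\|\Xi_j\|_p\le C$ and $\|E(\Xi_j|\mathcal F_{(j-1)b})\|_p\le Cb^{-1/2}$.
\item For nonrandom matrices with $|B_j|\le1$ and any index set $I$,
\[
\Big\|\sum_{j\in I}(\Xi_j'B_j\Xi_j-E\Xi_j'B_j\Xi_j)\Big\|_{p/2}\le C|I|^{2/p}.
\]
\item $\epsilon I\le\bar\Omega_i\le CI$. If $\ell\to\infty$, both $\bar\Omega_i$ and $ES_iS_i'$ differ from the average of $\Omega_t$ over window $i$ by $o(1)$, uniformly in $i$.
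\end{enumerate}
\end{lemma}

\begin{proof}
By (R1), $\|E(\zeta_{t+j}|\mathcal F_t)\|_p\le C\psi_j$, and hence $|E\zeta_t\zeta_{t+j}'|\le C\psi_j$. For (a) use Gordin's decomposition, $Z_t=\sum_{t<s\le T}E(\zeta_s|\mathcal F_t)$ and $D_t=\zeta_t+Z_t-Z_{t-1}$. Part (b) follows from (a) and (R2).

For (c), call the summands $\chi_j$ and put $\mathcal G_j=\mathcal F_{jb}$. We have $\|\chi_j\|_{p/2}\le C$ by (b), and $\|\chi_j\|_{r/2}\le Cb$ by Minkowski's inequality. Monotonicity and summability give $\psi_j\le C/j$. So for $l\ge2$, (R1) yields
\[
\|E(\chi_j|\mathcal G_{j-l})\|_{p/2}\le Cb\,\psi_{(l-1)b}^2\le C(l-1)^{-2}.
\]
Write $\chi_j=\sum_{l\ge0}\{E(\chi_j|\mathcal G_{j-l})-E(\chi_j|\mathcal G_{j-l-1})\}$. For fixed $l$ the terms are martingale differences in $j$, with $L^{p/2}$ norm at most $C(1+l)^{-2}$. Apply (R2) and sum over $l$.

The bounds in (d) follow from Assumption~\ref{ass:err}(iii) and (b). Over any $b$ consecutive dates, $\Var(b^{-1/2}\sum\xi_t)$ differs from $b^{-1}\sum\Omega_t$ by at most $C\sum_j\min(j/b,1)\psi_j$, which tends to zero as $b\to\infty$. Take $b=\ell$ and $b=N$.
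\end{proof}

\begin{proof}[Proof of Lemmas~\ref{lem:tight} and \ref{lem:fclt}]
By Lemma~\ref{lem:mom}(a) and (R2), a sum of any $b$ consecutive $\zeta_t$ has $L^p$ norm at most $Cb^{1/2}$. Since $p>2$, Kolmogorov's criterion and $\max_t|\zeta_t|=O_p(T^{1/p})$ show that $(X_T,M_T)$ is tight with continuous limit points. It therefore suffices to study it at the window ends. For Lemma~\ref{lem:tight}, use any windows satisfying \eqref{eq:tuning}.

Take $b=N$ in Lemma~\ref{lem:mom}. The increment of $(X_T,M_T,Y_T)$ over window $i$ is $n^{-1/2}B_i\Xi_i$, with bounded nonrandom matrices $B_i$. Put $\tilde\Xi_i=\Xi_i-E(\Xi_i|\mathcal F_{(i-1)N})$. As $n=o(k)$,
\[
n^{-1/2}\sum_i|\Xi_i-\tilde\Xi_i|=O_p\big((n/N)^{1/2}\big)=o_p(1).
\]
We may thus work with the martingale $n^{-1/2}\sum_{i\le ns}B_i\tilde\Xi_i$. Its largest jump has $L^p$ norm $O(n^{1/p-1/2})$. By the Arzel\`a--Ascoli theorem, $n^{-1}\sum_{i\le ns}\Var(B_i\Xi_i)$ converges uniformly, along a further subsequence, to a Lipschitz function. By Lemma~\ref{lem:mom}(b) and (c), the quadratic variation of the martingale has the same limit in probability. Now (R3) gives the convergence in (i) and (iii). The lower bound in Lemma~\ref{lem:tight} follows from Assumption~\ref{ass:err}(iii).

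By Lemma~\ref{lem:mom}(d), $E(\iota'\bar\Omega_i^{-1}S_iS_i')=\iota'+o(1)$ uniformly in $i$. So $\iota'\bar\Omega_i^{-1}S_i$ has variance $w_i+o(1)$, and covariance $o(1)$ with the last $d$ entries of $S_i$. Hence $Y$ is independent of $X$. Since $1/C\le w_i\le1/\epsilon$ and $ES_iS_i'=\bar\Omega_i+o(1)$, (ii) follows as well.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:analytic}]
By Lemma~\ref{lem:tight}, almost every path of $X$ is H\"older continuous of order $0.4$ and has quadratic variation $\Var X(\cdot)$ along the dyadic partitions. Fix such a path. It suffices to show that an analytic function $\varphi(s,x)$ vanishing on its graph is identically zero.

Taylor's formula gives $\nabla_x\varphi'\Delta X=O(|\Delta s|^{0.8})$ on the graph. Square this and sum over dyadic partitions. The limit is zero, and it is at least $\epsilon\int|\nabla_x\varphi(s,X(s))|^2\dd s$. Thus $\nabla_x\varphi$ vanishes on the graph, and by the same argument so do the second derivatives in $x$. Taylor's formula now gives $\partial_s\varphi\,\Delta s=O(|\Delta s|^{1.2})$, so $\partial_s\varphi$ vanishes on the graph too. By induction all derivatives of $\varphi$ vanish there, and $\varphi\equiv0$.
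\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nls}]
We may argue along a subsequence with $X_T\wto X$. We first show that, for continuous $H$,
\begin{equation}\label{eq:scores}
\sup_{\vartheta\in\Theta}\Big|T^{-1}\sum_tH(t/T,X_T(t/T),\vartheta)\zeta_{u,t}\Big|=o_p(1),\qquad \sum_tK_t\zeta_{u,t}=O_p(T^{1/2}).
\end{equation}
For the first claim, split $[0,1]$ into a fixed number of equal intervals and freeze the first two arguments of $H$ on each. The frozen average is $O_p(T^{-1/2})$, uniformly in $\vartheta$. The error is at most $T^{-1}\sum|\zeta_{u,t}|$ times the largest oscillation of $H(s,X_T(s),\vartheta)$ over an interval. By Lemma~\ref{lem:tight}, this is arbitrarily small in probability when there are enough intervals.

For the second claim, Lemma~\ref{lem:mom}(a) and summation by parts give
\[
\sum_tK_t\zeta_{u,t}=\sum_tK_{t-1}D_{u,t}+\sum_t(K_t-K_{t-1})(D_{u,t}+Z_{u,t-1}).
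\]
On $\{\sup|X_T|\le B\}$, the first sum agrees with a martingale with bounded integrands, and $|K_t-K_{t-1}|\le C_B(T^{-1}+T^{-1/2}|\zeta_{x,t}|)$. So both sums are $O_p(T^{1/2})$.

Put $g_t(\vartheta)=h_t(\vartheta)-h_t(\vartheta_T)$. By the definition of $\hat\vartheta$,
\begin{equation}\label{eq:basic}
T^{-1}\sum_tg_t(\hat\vartheta)^2\le2T^{-1}\sum_tg_t(\hat\vartheta)(\zeta_{u,t}+\mu_t).
\end{equation}
Since $\mu_t=c_TT^{-1/2}M_T(t/T)$, the right side is $o_p(1)$ by \eqref{eq:scores}. The function $T^{-1}\sum g_t(\cdot)^2$ converges weakly in $C(\Theta)$ to a limit that is almost surely positive off $\vartheta_0$. Hence $\delta:=\hat\vartheta-\vartheta_T=o_p(1)$.

Now expand $g_t(\hat\vartheta)$ to second order with integral remainder, and apply \eqref{eq:scores} to $K$ and to the Hessian of $h$. Then \eqref{eq:basic} becomes
\[
\delta'\Big(T^{-1}\sum_tK_tK_t'\Big)\delta\le O_p(\bar c_TT^{-1/2})|\delta|+o_p(1)|\delta|^2 .
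\]
The matrix converges weakly to $\int K_XK_X'>0$. This gives the rate. The expansion follows because $T^{1/2}|\delta|^2=o_p(\bar c_T)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fail}]
Write $X_t=X_T(t/T)$, $K_t=(1,X_t,X_t^2)'$, $V_t=(v_{t-J},\ldots,v_{t+J})'$ and $P_t=(K_t',V_t')'$. Let $\tau_t=\sigma_t-1=\tau(t/T)$, so that $\int\tau=0$. The $\tilde u_t$ are the residuals from regressing
\[
e_t=\sigma_t\varepsilon_t+A\tau_t(v_{t-1}-v_{t+1})
\]
on $P_t$. Here $X$ is a standard Brownian motion, and $\mathcal K_T=T_1^{-1}\sum K_tK_t'\wto\mathcal K=\int K_XK_X'>0$.

\emph{The design.} The entries of $T_1^{-1}\sum V_tV_t'-I$ are $O(T^{-1/2})$ in $L^2$. Those of $T_1^{-1}\sum K_tV_t'$ are $O((J/T)^{1/2})$ in $L^2$: replacing $K_t$ by $K_{t-J-1}$ costs that much and leaves an average of martingale differences. So $H=T_1^{-1}\sum P_tP_t'$ satisfies $H^{-1}=\operatorname{diag}(\mathcal K_T^{-1},I)+O_p(JT^{-1/2})$. Let $\bar P_s=T_1^{-1}\sum_{t\le s}P_t=(\bar K_s',\bar V_s')'$. As $\max_s|\bar V_s|=O_p((J/T)^{1/2})$, uniformly in $s$,
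\begin{equation}\label{eq:design}
\bar P_s'H^{-1}=(\bar K_s'\mathcal K_T^{-1},0)+O_p(JT^{-1/2}).
\end{equation}

\emph{The numerator.} Since $\sum\tau_t=O(1)$, each entry of $T_1^{-1/2}\sum V_te_t$ is bounded in $L^2$, uniformly over entries. Summation by parts gives
\begin{align*}
T^{-1/2}\sum_t\tau_tK_t(v_{t-1}-v_{t+1})
&=T^{-1/2}\sum_t\tau_t(K_{t+1}-K_{t-1})v_t+o_p(1)\\
&=T^{-1}\sum_t\tau_t\,(0,1,2X_{t-1})'(v_t+v_{t+1})v_t+o_p(1)\\
&\wto\Big(0,\,0,\,2\int\tau X\Big)'=:\beta .
\end{align*}
The last step holds because the terms in $v_t^2-1$ and in $v_tv_{t+1}$ are averages of martingale differences. Hence $|T_1^{-1/2}\sum P_te_t|=O_p(J^{1/2})$ and $\sum(\tilde u_t-e_t)^2=O_p(J)$.

Let $\mathcal E$ be the limit of $T^{-1/2}\sum_{t\le Ts}\sigma_t\varepsilon_t$. By \eqref{eq:design}, $J^3/T\to0$ and (R3),
\begin{equation}\label{eq:biased}
T_1^{-1/2}\sum_{t\le Ts}\tilde u_t\wto \mathcal E(s)-\Big(\int_0^sK_X\Big)'\mathcal K^{-1}\Big(\int K_X\dd\mathcal E+A\beta\Big).
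\end{equation}
The law of $(\mathcal E,X,\beta)$ is free of $A$, and $\beta\ne0$ almost surely. So the coefficient of $A$ in \eqref{eq:biased} is almost surely a nonzero function of $s$.

\emph{The denominator.} The map $a\mapsto\hat\omega(a)$ is a seminorm, and $\hat\omega^2(a)\le\ell|a|^2/T_1$. For nonrandom $g_t$ and i.i.d.\ $N(0,1)$ variables $z_t$,
\begin{equation}\label{eq:bartlett}
E\hat\omega^2((g_tz_t)_t)=T_1^{-1}\sum g_t^2,\qquad \Var\hat\omega^2((g_tz_t)_t)\le2\ell T_1^{-2}\sum g_t^4 .
\end{equation}
So $\hat\omega^2((\sigma_t\varepsilon_t)_t)\pto1+\gamma^2$. Next, $\ell T_1\hat\omega^2(a)$ is the sum of the squared moving sums of length $\ell$ of $a$, padded with zeros. Moving sums of $\tau_t(v_{t-1}-v_{t+1})$ telescope and have bounded variance, so this sequence has $\hat\omega^2=O_p(1/\ell)$. Also $\hat\omega^2(\tilde u-e)=O_p(\ell J/T)$. Thus $\hat\omega^2(\tilde u)\pto1+\gamma^2$. By \eqref{eq:biased}, the weak limit of $\hat\eta_{DNLS}$ tends to infinity almost surely as $A\to\infty$.

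\emph{The bootstrap.} Let $\hat\sigma^2=T_1^{-1}\sum\tilde u_t^2$, which has a positive probability limit. Note that $\sum\tilde u_t^4=O_p(T+J^2)=O_p(T)$. The $s$th partial sum of the bootstrap residuals is
\[
\sum_t\{\mathbf 1(t\le s)-\bar P_s'H^{-1}P_t\}\tilde u_tz_t .
\]
Let $B_T$ be the largest absolute value of the term in braces over $s$ and $t$. It depends on $\{v_t\}$ only. It is $O_p(1)$ by \eqref{eq:design} and the Gaussian bound $\max_t|P_t|=O_p((J+\log T)^{1/2})$. The bootstrap numerator has conditional mean at most $B_T^2\hat\sigma^2$.

The sum of squared fitted values in the bootstrap regression has conditional mean $T_1^{-1}\sum P_t'H^{-1}P_t\tilde u_t^2$, which is $O_p(J)$ by the Cauchy--Schwarz inequality. By \eqref{eq:bartlett} and $\ell J/T\to0$, the bootstrap denominator is therefore $\hat\sigma^2+o_p(1)$. Markov's inequality gives
\[
p_T^{DNLS}\le2B_T^2/\hat\eta_{DNLS}+o_p(1).
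\]
For any $B>0$, the lower limit of the rejection probability is thus at least
\[
\liminf_TP(\hat\eta_{DNLS}>4B^2/\alpha)-\limsup_TP(B_T>B).
\]
Let $A\to\infty$ and then $B\to\infty$.
\end{proof}

Theorem~\ref{thm:limit} needs two further lemmas. For a continuous function $f$, let
\[
a(f)=\Big(\sum_i\hat w_i\Big)^{-1/2}Q\big(\hat w_i^{1/2}f(s_i)\big)_{i\le n}.
\]
Given the data and $\nu$, we have $a(G)\sim N(0,R_\nu)$. Evaluating a Gaussian integral gives
\begin{equation}\label{eq:rep}
\hat L=E_G\exp\{a(G)'\hat e-|a(G)|^2/2\}.
\end{equation}

\begin{lemma}\label{lem:exp}
Let Assumptions~\ref{ass:err} and \ref{ass:id} and \eqref{eq:tuning} hold, and let $c_T=o(m^{1/2})$. Then $\max_i|\hat\Omega_i-\bar\Omega_i|=o_p(1)$. Along a regular subsequence, jointly with $X_T$ and for finitely many continuous $f$, we have $|a(f)|^2\wto\ip{f^\perp}{f^\perp}/\bar w$ and
\begin{align*}
a(f)'\hat e&\wto\bar w^{-1/2}\Big(\int f^\perp\dd Y+c\ip{f^\perp}M\Big)&&\text{if }c_T\to c\in\mathbb R,\\
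a(f)'\hat e/c_T&\wto\bar w^{-1/2}\ip{f^\perp}M&&\text{if }|c_T|\to\infty .
\end{align*}
\end{lemma}

\begin{proof}
Let $\tilde\Omega_i=k^{-1}\sum_{j\in I_i}U_jU_j'$. By Lemma~\ref{lem:mom}(c) and \eqref{eq:tuning},
\[
E\sum_i|\tilde\Omega_i-\bar\Omega_i|^{p/2}\le Cnk^{1-p/2}\to0 .
\]
As $p/2\le2$, this implies $\sum_i|\tilde\Omega_i-\bar\Omega_i|^2=o_p(1)$. By Proposition~\ref{prop:nls}, $\delta_T:=\max_j|\hat U_j-U_j|=O_p(\bar c_Tm^{-1/2})=o_p(1)$. Moreover, $|\hat\Omega_i-\tilde\Omega_i|\le2\delta_T(\operatorname{tr}\tilde\Omega_i)^{1/2}+\delta_T^2$ and $n\delta_T^2=O_p(\bar c_T^2/k)$. Hence
\begin{equation}\label{eq:Omega}
\max_i|\hat\Omega_i-\bar\Omega_i|=o_p(1),\qquad\sum_i|\hat\Omega_i-\bar\Omega_i|^2=o_p(\bar c_T^2).
\end{equation}
By Lemma~\ref{lem:mom}(d), the same bounds hold for the inverses.

Let $H_i$ stack $K(s_i,X_T(s_i),\vartheta_T)$ and the values $f(s_i)$. Define $\hat H_i$ in the same way with $\hat\vartheta$, and let $H$ stack $K_X$ and the functions $f$. Then $\max_i|\hat H_i-H_i|=O_p(\bar c_TT^{-1/2})$. By \eqref{eq:Omega}, Lemma~\ref{lem:fclt}(ii) and (R4),
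\begin{equation}\label{eq:gram}
n^{-1}\sum_i\hat w_i\pto\bar w,\qquad n^{-1}\sum_i\hat w_i\hat H_i\hat H_i'\wto\int HH'w .
\end{equation}
Proposition~\ref{prop:nls} and Lemma~\ref{lem:tight} give, uniformly in $i$,
\[
\hat S_i=S_i+n^{-1/2}\iota\{c_TM_T(s_i)-\hat K_i'\hat b+o_p(\bar c_T)\}.
\]
Put $\tilde e_i=\hat e_i+n^{-1/2}\hat w_i^{1/2}\hat K_i'\hat b$, so that $Q\tilde e=Q\hat e$. Then
\begin{equation}\label{eq:score}
n^{-1/2}\sum_i\hat H_i\hat w_i^{1/2}\tilde e_i=n^{-1/2}\sum_i\hat H_i\iota'\hat\Omega_i^{-1}S_i+c_Tn^{-1}\sum_iw_iH_iM_T(s_i)+o_p(\bar c_T).
\end{equation}
Replacing $\hat H_i\iota'\hat\Omega_i^{-1}$ by $H_i\iota'\bar\Omega_i^{-1}$ changes the first sum on the right by at most
\[
\Big(\sum_i|\hat H_i\iota'\hat\Omega_i^{-1}-H_i\iota'\bar\Omega_i^{-1}|^2\Big)^{1/2}\Big(n^{-1}\sum_i|S_i|^2\Big)^{1/2}=o_p(\bar c_T).
\]
After this replacement, that sum converges to $\int H\dd Y$ by Lemma~\ref{lem:fclt}. Jointly, the coefficient of $c_T$ converges to $\int HMw$. Finally, $|a(f)|^2$ is a continuous function of the quantities in \eqref{eq:gram}. Likewise, $a(f)'\hat e=a(f)'\tilde e$ is linear in the left side of \eqref{eq:score}, with coefficients that are continuous functions of those quantities. The least squares formula gives the stated limits.
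\end{proof}

\begin{lemma}\label{lem:mix}
For $T\le\infty$, let $(\gamma_{Tj},\tau_{Tj})_{j\ge1}$ be conditionally i.i.d.\ given a $\sigma$-field $\mathcal D_T$, with $\tau_{Tj}\ge0$. Suppose that the conditional law of $\gamma_{T1}$ is a mixture of centered normal laws with the weights $\pi_\nu$. Let $Z_T$ be $\mathcal D_T$-measurable, and put $\Lambda_T=E(e^{\gamma_{T1}-\tau_{T1}}|\mathcal D_T)$. If $(Z_T,(\gamma_{Tj},\tau_{Tj})_{j\le J})$ converges weakly to its counterpart at $T=\infty$ for each $J$, then $(Z_T,\Lambda_T)\wto(Z_\infty,\Lambda_\infty)$.
\end{lemma}

\begin{proof}
Since $\gamma_{T1}$ is tight and each $\pi_\nu$ is positive, the conditional variances of the normal components are tight. So $\Gamma_T=E(e^{2\gamma_{T1}}|\mathcal D_T)$ is tight. Let $\Lambda_T^J=J^{-1}\sum_{j\le J}e^{\gamma_{Tj}-\tau_{Tj}}$. For all $T\le\infty$ and $B,\delta>0$, the conditional Chebyshev inequality gives
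\[
P(|\Lambda_T^J-\Lambda_T|>\delta)\le P(\Gamma_T>B)+B/(J\delta^2).
\]
As $(Z_T,\Lambda_T^J)\wto(Z_\infty,\Lambda_\infty^J)$ for each $J$, the claim follows on letting $J\to\infty$ (Billingsley, 1999, Theorem 3.2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Take independent copies $G_j$ of $G$. Put $\gamma_{Tj}=a(G_j)'\hat e$ and $\tau_{Tj}=|a(G_j)|^2/2$. Lemma~\ref{lem:exp}, applied conditionally on the $G_j$, gives the convergence required in Lemma~\ref{lem:mix}. The limit of $\gamma_{T1}$ is centered normal given $(X,M,Y)$ and $\nu$, because $\int G\,\dd Y=\int(Y(1)-Y(s))\,\dd G(s)$. By \eqref{eq:rep}, $(X_T,\hat L)\wto(X,L_c)$.

Given $(X,G)$, we have $\int G^\perp\dd Y\sim N(0,\ip{G^\perp}{G^\perp})$. Hence $E(L_0|X)=1$. Next, for any nonrandom continuous $\varphi\not\equiv0$,
\begin{equation}\label{eq:nonzero}
\ip G\varphi=\int\Big(\int_s^1\varphi w\Big)\dd G(s)\ne0\quad\text{almost surely}.
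\end{equation}
Fix $X$, and choose a continuous $\varphi=\varphi^\perp$ with $\ip\varphi\varphi=1$. Then $Z=\int\varphi\,\dd Y$ is standard normal and independent of $Y^\circ=Y-Z\int_0^\cdot\varphi w$. The exponent in $L_0$ equals $\bar w^{-1/2}\ip G\varphi Z$ plus a function of $(G,Y^\circ)$. By \eqref{eq:nonzero}, for fixed $Y^\circ$ the variable $L_0$ is strictly convex in $Z$ where it is finite. It therefore takes each finite value at most twice, and its law has no atoms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boot}]
It suffices to argue along regular subsequences.

(i) We allow $c_T\to c\in\mathbb R$, for later use. The numerator of $\hat\eta$ equals $m^{-1}\sum_j(T^{-1/2}\sum_{t\le j\ell}\hat u_t)^2$, which is $O_p(1)$ by Proposition~\ref{prop:nls}. Its denominator is $n^{-1}\sum_i\iota'\hat\Omega_i\iota\ge\epsilon-o_p(1)$. Together with \eqref{eq:Omega}, this shows that the probability of stopping in step 1 tends to zero.

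Given the data, the $S_i^*$ are independent $N(0,\hat\Omega_i)$. Hence $e_i^*$ has variance one and $E^*e_i^*S_i^*=\hat w_i^{-1/2}\iota$. So $e^*\sim N(0,I_n)$, independently of $X^*$.

Consider \eqref{eq:L} computed from $e^*\sim N(0,I_n)$ and a nonrandom path, parameter and weights. Suppose that the path converges uniformly to a continuous path $\mathrm x$ satisfying Assumption~\ref{ass:id}(ii), that the parameter converges to $\vartheta_0$, and that the cumulated weights converge as in Lemma~\ref{lem:fclt}(ii). Given the $G_j$, the variables $a(G_j)'e^*$ are centered normal with covariances
\[
a(G_j)'a(G_l)\to\ip{G_j^\perp}{G_l^\perp}/\bar w .
\]
By Lemma~\ref{lem:mix}, the distribution function of the statistic converges to $F(\cdot|\mathrm x)$, that of $L_0$ given $X=\mathrm x$. The convergence is uniform because the limit is continuous.

Now $\hat\vartheta$ and the cumulated $\hat w_i$ have these limits in probability. For the fixed-regressor variant, Theorem~\ref{thm:limit} and (R4) therefore give $\hat p_T\wto1-F(L_c|X)$. This is uniform for $c=0$. The bootstrap law has a random limit here, as in Cavaliere and Georgiev (2020).

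For the test in steps 1--4, $X^*$ is conditionally Gaussian with independent increments. Its variance function $n^{-1}\sum_{i\le ns}\hat\Omega_{i,xx}$ converges uniformly in probability to $\Var X(s)$. So its conditional law converges weakly, in probability, to the law of $X$. Integrating the nonrandom statement above over $X^*$ gives $\sup_z|P^*(L^*\le z)-F(z)|\pto0$, where $F=EF(\cdot|X)$ is the distribution function of $L_0$. Hence
\begin{equation}\label{eq:plimit}
\hat p_T\wto1-F(L_c),
\end{equation}
which is uniform for $c=0$.

(ii) We first note that, almost surely,
\begin{equation}\label{eq:generic}
M\not\equiv K_X'b\ \text{ for all }b,\qquad M\not\equiv a\{h(\cdot,X(\cdot),\vartheta)-h(\cdot,X(\cdot),\vartheta_0)\}\ \text{ for all }\vartheta\in\Theta,
\end{equation}
where $a\in\mathbb R$ is fixed. Indeed, by Lemma~\ref{lem:tight}, $(X,M)$ is distributed as a Gaussian process plus an independent $(0,\epsilon^{1/2}W)$. So, given $X$, the values of $M$ at $q+1$ distinct positive dates have a Lebesgue density. The image of an open subset of $\mathbb R^q$ under a $C^1$ map into $\mathbb R^{q+1}$ is a null set, which proves \eqref{eq:generic}. After passing to a further subsequence, one of two cases holds.

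\emph{Case 1: $c_T=o(m^{1/2})$.} Fix a target $\nu$ and let $G_\nu=W(\nu(\cdot))$. By Lemma~\ref{lem:exp}, $a(G_\nu)'\hat e/c_T\wto\bar w^{-1/2}\ip{G_\nu}{M^\perp}$. The limit is almost surely nonzero by \eqref{eq:nonzero} and \eqref{eq:generic}. Given the data, $a(G_\nu)'\hat e\sim N(0,\hat e'R_\nu\hat e)$. It follows that $\hat e'R_\nu\hat e\pto\infty$. Since $\operatorname{tr}R_\nu\le\nu(1)$,
\[
\hat L\ge\pi_\nu\exp\Big\{\frac{\hat e'R_\nu\hat e}{2+2\nu(1)}-\frac{\nu(1)}2\Big\}\pto\infty .
\]
In both variants $E^*L^*=1$ exactly, by \eqref{eq:rep}. Markov's inequality gives $\hat p_T\le1/\hat L\pto0$.

\emph{Case 2: $m^{1/2}=O(|c_T|)$.} With $t=\lfloor Ts\rfloor$, put
\[
r_T(s)=M_T(s)-T^{1/2}c_T^{-1}\{h_t(\hat\vartheta)-h_t(\vartheta_T)\},
\]
so that $\hat u_t=\zeta_{u,t}+c_TT^{-1/2}r_T(t/T)$. We may assume that $T^{1/2}/c_T\to a\in[-\infty,\infty]$. If $a$ is finite, we use that $\hat\vartheta$ lies in a compact set. If $a$ is infinite, Proposition~\ref{prop:nls} gives $r_T(s)=M_T(s)-K_t'\hat b/c_T+o_p(1)$ uniformly, with $\hat b/c_T$ tight. In either case, along a further subsequence, $r_T\wto r$, where $r$ is continuous and, by \eqref{eq:generic}, almost surely not identically zero.

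The numerator of $\hat\eta$, divided by $c_T^2$, then converges weakly to $\int(\int_0^sr)^2\dd s>0$. The denominator is at most
\[
2m^{-1}\sum_j|U_j|^2+2c_T^2m^{-1}\sup_sr_T(s)^2=O_p(c_T^2/m).
\]
So $m/\hat\eta=O_p(1)$, and step 1 sets $\hat p_T=0$ with probability tending to one.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unif}]
If either statement failed, it would fail along a subsequence of laws and parameters, with $\rho_T=0$ or $T|\rho_T|\to\infty$ respectively. By compactness we may take $\vartheta_T$ to converge in $\Theta_1$. This contradicts Theorem~\ref{thm:boot}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Averaging over windows is a contraction on $L^1$ and converges strongly to the identity. By Lemma~\ref{lem:mom}(d) and Assumption~\ref{ass:profile}, $\bar\Omega_{\lceil ns\rceil}$ therefore converges to $\Omega(s)$ in $L^1$. So $\Omega$ is symmetric with $\epsilon I\le\Omega\le CI$ almost everywhere, $w=\iota'\Omega^{-1}\iota$, and $\Var X(s)=\int_0^s\Omega_{xx}$.

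Under $P_{\vartheta,\nu}$, the process $T^{1/2}\mu_{\lfloor Ts\rfloor}=c_TM_T(s)$ is independent of $(X_T,Y_T)$. Its limit points are Gaussian with independent increments. Their variance is $\nu(s)/\bar w$, since $M_T(s)$ is bounded in $L^p$. Under $P_{\vartheta,\pi}$, the limit $\tilde M$ of $c_TM_T$ is thus distributed as $\bar w^{-1/2}G$ and is independent of $(X,Y)$.

(i) We have $\ip{G^\perp}{\tilde M}=\ip{G^\perp}{\tilde M^\perp}$. So the limit of $\hat L$ under $P_{\vartheta,\pi}$ is $L_0$ evaluated at $Y+\int_0^\cdot\tilde M^\perp w$ in place of $Y$. By the Cameron--Martin formula, given $(X,\tilde M)$, the shifted process has density $\exp\{\int\tilde M^\perp\dd Y-\ip{\tilde M^\perp}{\tilde M^\perp}/2\}$ with respect to the law of $Y$. The average of this density over $\tilde M$ is $L_0$. By \eqref{eq:plimit} and the continuity of $F$, the power tends to $E[L_0\mathbf 1(F(L_0)\ge1-\alpha)]=\Pi(\vartheta)$.

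(ii) Fix $\vartheta\in\Theta_0$ and write $\kappa=\kappa(\vartheta)$.

\emph{Step 1: the information.} Let $\Gamma\ge\epsilon I$ be the covariance matrix of $(\xi_1',\ldots,\xi_T')'$. Let $\Psi$ be the conditional covariance matrix of $\zeta_u=(\zeta_{u,t})_t$ given $x=(x_t)_t$. Then $\Psi^{-1}$ is the submatrix of $\Gamma^{-1}$ for the $u$-coordinates, so $|\Psi^{-1}|\le1/\epsilon$. For a function $f$, let $[f]$ stack the values $f(t/T)$. We claim that
\begin{equation}\label{eq:info}
T^{-1}[f_T]'\Psi^{-1}[g_T]\to\ip fg
\end{equation}
whenever $f_T\to f$ and $g_T\to g$ uniformly, with $f$ and $g$ continuous.

We may take $f_T=f$ and $g_T=g$. Let $\varphi:[0,1]\to\mathbb R^{d+1}$ be continuous. By summability of the covariances, the $t$th block of $\Gamma[\varphi]$ is $\Omega_t\varphi(t/T)+o(1)$, uniformly in $t$. Hence
\[
T^{-1}\big|[\varphi]-\Gamma^{-1}[\iota g]\big|^2\le\epsilon^{-2}T^{-1}\big|\Gamma[\varphi]-[\iota g]\big|^2\to\epsilon^{-2}\int|\Omega\varphi-\iota g|^2 .
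\]
Also $T^{-1}[\iota f]'[\varphi]\to\int f\iota'\varphi$. Letting $\varphi$ approach $\Omega^{-1}\iota g$ in $L^2$ proves \eqref{eq:info}.

\emph{Step 2: removing the regression parameter.} We use a local form of the Hunt--Stein argument. Let the true parameter be $\vartheta+T^{-1/2}b$, where $b$ is uniform on $[-B,B]^q$ and independent of the errors. The data are equivalent to $(x,z)$, where
\[
z=\Psi^{-1/2}\{y-(h_t(\vartheta))_t-E(\zeta_u|x)\}.
\]
Let $\mathbf Z=T^{-1/2}\Psi^{-1/2}\mathbf K$, where $\mathbf K$ has rows $K(t/T,X_T(t/T),\vartheta)'$. Then
\[
z=\varepsilon+\Psi^{-1/2}\mu+\mathbf Zb+\varrho .
\]
Here $\varepsilon\sim N(0,I_T)$ is independent of $(x,\mu,b)$. The Taylor remainder $\varrho$ is a function of $(x,b)$ with $|\varrho|=O_p(T^{-1/2})$. Deleting $\varrho$ changes the law of $(x,z)$ by $o(1)$ in total variation, under both the null and the alternative. We delete it.

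By \eqref{eq:info}, $\mathbf Z'\mathbf Z\wto\int K_XK_X'w>0$. Let $Q^\circ$ be the residual projection matrix for $\mathbf Z$. Outside an event of vanishing probability, $(x,z)$ is equivalent to $(x,Q^\circ z,b+\Delta_T)$, where
\[
\Delta_T=(\mathbf Z'\mathbf Z)^{-1}\mathbf Z'(\varepsilon+\Psi^{-1/2}\mu)=O_p(1).
\]
The triple $(x,Q^\circ z,\Delta_T)$ is independent of $b$, and its law is free of $B$. Replacing $b+\Delta_T$ by $b$ therefore changes the joint law by at most $E\min(1,q|\Delta_T|/B)$ in total variation. Up to errors that vanish as $T\to\infty$ and then $B\to\infty$, the test $\phi_T$ thus has the rejection probabilities of a randomized test based on $(x,Q^\circ z)$.

\emph{Step 3: the Neyman--Pearson bound.} Under the null, the likelihood ratio of $(x,Q^\circ z)$ is
\[
L_T^\circ=E_{\tilde\mu}\exp\{a^{\circ\prime}\varepsilon-|a^\circ|^2/2\},\qquad a^\circ=Q^\circ\Psi^{-1/2}\tilde\mu ,
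\]
where $\tilde\mu$ is an independent draw from the law of $\mu$ under $P_{\vartheta,\pi}$. For independent draws $\tilde\mu_j$, \eqref{eq:info} and (R4) give $a_j^{\circ\prime}a_l^\circ\wto\ip{G_j^\perp}{G_l^\perp}/\bar w$ jointly. Given $x$ and these draws, the $a_j^{\circ\prime}\varepsilon$ are centered normal with covariances $a_j^{\circ\prime}a_l^\circ$. So $L_T^\circ\wto L_0$ by Lemma~\ref{lem:mix}. For any test based on $(x,Q^\circ z)$, the power minus $\kappa$ times the null rejection probability is at most
\[
E(L_T^\circ-\kappa)^+=1-E\min(L_T^\circ,\kappa)\to1-E\min(L_0,\kappa)=\Pi(\vartheta)-\alpha\kappa .
\]
Write $\alpha_T(\vartheta)=E_{\vartheta,0}\phi_T$ and $\beta_T(\vartheta)=E_{\vartheta,\pi}\phi_T$. We have shown that
\begin{equation}\label{eq:local}
\limsup_{B\to\infty}\limsup_{T\to\infty}E_b\big[\beta_T(\vartheta+T^{-1/2}b)-\kappa(\vartheta)\alpha_T(\vartheta+T^{-1/2}b)\big]\le\Pi(\vartheta)-\alpha\kappa(\vartheta).
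\end{equation}

\emph{Step 4: integration.} The function $\kappa$ is measurable, and $\kappa\le1/\alpha$ by Markov's inequality. Translation is continuous in $L^1$; apply this to $\mathbf 1_{\Theta_1}$ and $\kappa\mathbf 1_{\Theta_1}$. For each $B$, the integral over $\Theta_1$ of the expectation in \eqref{eq:local} then equals $\int_{\Theta_1}(\beta_T-\kappa\alpha_T)+o(1)$. Two applications of Fatou's lemma for bounded functions give
\[
\limsup_T\int_{\Theta_1}(\beta_T-\kappa\alpha_T)\le\int_{\Theta_1}(\Pi-\alpha\kappa).
\]
The level condition gives $\limsup_T\int_{\Theta_1}\kappa\alpha_T\le\alpha\int_{\Theta_1}\kappa$. Adding the two inequalities proves the bound. By Fatou's lemma, $\int_{\Theta_1}\liminf_T\beta_T\le\int_{\Theta_1}\Pi$ for every compact $\Theta_1$, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:imposs}]
Let $\delta\le1/2$. Draw the $\sigma_{t,T}$ independently, equal to $\delta$ with probability $\delta^{3/2}$ and to $1$ otherwise. Then the $\zeta_{u,t}$ are i.i.d.\ with density $f=(1-\delta^{3/2})\varphi_1+\delta^{3/2}\varphi_\delta$, where $\varphi_\delta$ is the $N(0,\delta^2)$ density. We have $f\ge\varphi_1/2$ and $\int_{\mathbb R}(\varphi_\delta')^2/\varphi_1\le C\delta^{-3}$. So the Fisher information $\int_{\mathbb R}(f')^2/f$ is at most a constant $C_0$ that is free of $\delta$.

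It follows that $\int_{\mathbb R}\{f^{1/2}(\cdot-\mu_t)-f^{1/2}\}^2\le C_0\mu_t^2/4$. Squared Hellinger distances are subadditive over products, and $E\sum_t\mu_t^2\le c^2$. Conditioning on $(x,\mu)$ shows that the null and alternative laws are within $cC_0^{1/2}/2$ in total variation. Choose $c$ so that this equals $\eta$. The average of $E_{\rho=c/T}\phi_T-E_{\rho=0}\phi_T$ over the draws of $\sigma$ is then at most $\eta$.

Put $\bar v=E\sigma_{t,T}^{-2}\ge\delta^{-1/2}$. With probability tending to one,
\[
\sup_s\Big|T^{-1}\sum_{t\le Ts}\sigma_{t,T}^{-2}-s\bar v\Big|\le T^{-1/4}.
\]
So for large $T$ we can select a draw that has this property and for which the difference in rejection probabilities is at most $\eta+o(1)$.

For the selected array, regress $y_t$ on $(1,x_t,t)$ by weighted least squares with weights $\sigma_{t,T}^{-2}$, and use the two-sided known-variance test of the trend coefficient. Its statistic is exactly $N(0,1)$ under $H_0$. Under the alternative it is $N(m_T,1)$ given $(x,\mu)$, with $m_T\wto c\bar v^{1/2}\int Mg$. Here $g$ is the normalized residual from projecting $s$ on $(1,X)$ in $L^2[0,1]$. The variable $\int Mg$ is almost surely nonzero and its law is free of $\delta$. Since $\bar v\to\infty$ as $\delta\to0$, the limiting power exceeds $1-\eta$ for small $\delta$.
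\end{proof}

\end{document}
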